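\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the continuum limit for directed last passage percolation with discontinuous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Calder's theorem that directed last passage percolation, with exponential or geometric weights whose macroscopic mean is discontinuous, converges to the unique monotone viscosity solution of a Hamilton-Jacobi equation. The equation is obtained from a single step of the last passage recursion, using the stationary model as a corrector. Convergence, continuity of the limit and uniqueness then follow from one comparison principle for semicontinuous functions. The proof uses no variational problem and no earlier limit theorem for last passage times. It also removes two hypotheses: Lipschitz continuity between the discontinuities, and a sign condition on the jumps.
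\end{abstract}

\section{Introduction}
\label{sec:intro}

In directed last passage percolation (DLPP), each site $z$ of the lattice $\N_0^2$, $\N_0=\{0,1,2,\dots\}$, carries an independent random weight $X(z)\geq 0$, and one studies the growth of
\begin{equation}\label{eq:L}
L(z)=\max_{\pi}\sum_{y\in\pi}X(y),
\end{equation}
where $\pi$ ranges over the up/right paths from $0$ to $z$. When the weights have a common exponential or geometric law with mean $\mu$ and variance $\sigma^2$, almost surely
\begin{equation}\label{eq:shape}
\frac1N L(\lfloor Nx\rfloor)\longrightarrow \mu(x_1+x_2)+2\sigma\sqrt{x_1x_2};
\end{equation}
see Rost~\cite{rost} and Johansson~\cite{johansson}.

We are concerned with weights whose mean varies on the macroscopic scale. For exponential weights with a continuous mean, Rolla and Teixeira~\cite{rolla} expressed the limit through a variational problem. Georgiou, Kumar and Sepp\"al\"ainen~\cite{gks} treated discontinuous means that depend only on $x_1-x_2$. Calder~\cite{calder} allowed jumps along monotone curves, sources on the axes, and geometric weights, and characterized the limit by a Hamilton-Jacobi equation. Later, Ciech and Georgiou~\cite{ciech} proved a variational formula for exponential weights with more general arrangements of curves and no Lipschitz hypothesis, assuming that the mean is locally bounded away from zero and that the increasing curves are piecewise $C^1$. Butt, Georgiou and Scalas~\cite{butt} recently used that formula to derive a Hamilton-Jacobi equation for the associated exclusion process, with uniqueness when the rates depend on space alone. These later results do not contain Calder's theorem, and we know of no proof of it other than the original one.

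That proof starts from the variational problem. It establishes a modulus of continuity for the value function and derives its Hamilton-Jacobi-Bellman equation. It then proves one comparison principle for continuous coefficients, a second for a class of ``truncatable'' subsolutions, a stability theorem under smoothing of the coefficients, and from these a third comparison principle~\cite[Theorems 2--7]{calder}. The probabilistic input is the theorem of~\cite{rolla}, together with an adaptation of it to geometric weights. In this paper we give a proof that needs one comparison principle and, from probability, only the memoryless property and standard facts about sums of independent variables. Not even \eqref{eq:shape} is assumed.

\subsection{Main result}
\label{sec:result}

Let $\R_+=(0,\infty)$ and $\one=(1,1)$, and let $e_1,e_2$ be the coordinate vectors. For points of $\R^2$, the relations $x\leqq y$ and $x<y$ are understood in both coordinates, and $[x,y]$ and $[x,y)$ are the corresponding rectangles. A function $v$ is \emph{monotone} if $x\leqq y$ implies $v(x)\leq v(y)$.

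The geometry is that of~\cite{calder}. Let $\Gamma$ be the graph of a continuous strictly decreasing bijection $f:[0,1]\to[0,1]$, and let
\[\Omega=\{x\in[0,1]^2 : x_2<f(x_1)\}.\]
Let $\{\Gamma_i\}$ be a locally finite family of disjoint graphs of continuous strictly increasing functions, each of which starts on the boundary of $[0,\infty)^2\setminus\Omega$ and runs to infinity. Denote by $\Omega_i$ the connected components of $[0,\infty)^2\setminus(\Omega\cup\bigcup_j\Gamma_j)$. The model is specified by a bulk mean $\mu:[0,\infty)^2\to[0,\infty)$ and a source $\mu_s:\partial\R^2_+\to[0,\infty)$, subject to the following hypotheses.
\begin{itemize}
\item[(A1)] $\mu$ is bounded and upper semicontinuous, vanishes on $\Omega$, and is uniformly continuous on bounded subsets of each $\Omega_i$. At every point of $\Gamma_i$ other than its starting point, $\mu$ equals the larger of its two one-sided limits.
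\item[(A2)] $\mu_s$ is bounded and upper semicontinuous, and has finitely many discontinuities in each bounded set.
\end{itemize}
We extend $\mu_s$ by zero to $\R^2_+$ and put $\lambda=\mu+\mu_s$. This function is upper semicontinuous on $[0,\infty)^2$.

Let $Y(z)$, $z\in\N_0^2$, be independent exponential variables of mean one. Set $X^0(z)=0$, and for $m>0$ set
\[
X^m(z)=mY(z)\ \ \text{(exponential case)},\qquad
X^m(z)=\left\lfloor\frac{Y(z)}{\log(1+1/m)}\right\rfloor\ \ \text{(geometric case)}.
\]
Then $X^m(z)$ is exponential, respectively geometric on $\N_0$, with mean $m$, and it is non-decreasing in $m$. Its variance is $m(m+\kappa)$, where $\kappa=0$ in the exponential case and $\kappa=1$ in the geometric case. Let $L_N$ be the last passage time \eqref{eq:L} for the weights
\[X_N(z)=X^{\lambda(z/N)}(z).\]

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). Let $\sigma^2=\mu(\mu+\kappa)$, and let $\phi(x)=(x_1+x_2)\int_0^1\lambda(tx)\,dt$ for $x\in\partial\R^2_+$. Then the problem
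\[
\mathrm{(P)}\ \left\{\begin{aligned}
(U_{x_1}-\mu)_+(U_{x_2}-\mu)_+&=\sigma^2&&\text{on }\R^2_+,\\
U&=\phi&&\text{on }\partial\R^2_+
\end{aligned}\right.
\]
has exactly one monotone viscosity solution $U\in C([0,\infty)^2)$. Almost surely, $N^{-1}L_N(\lfloor N\cdot\rfloor)$ converges to $U$ locally uniformly on $[0,\infty)^2$.
\end{theorem}

This is~\cite[Theorem 1]{calder} with two hypotheses removed. There, hypothesis (F1) requires $\mu$ to be uniformly Lipschitz on the sets $\Omega_i$, and hypothesis (F3) forbids the jump of $\mu$ across $\Gamma_i$ to change sign near any point.

\begin{remark}\label{rem:conventions}
We have made two conventions of~\cite{calder} explicit. The last sentence of (A1) is not written in (F1), but it is how upper semicontinuity is used in the proof of~\cite[Proposition 5]{calder}, and a larger value on a curve is declared to be outside the hypotheses in~\cite[Section 5.3]{calder}. Without it the theorem is false; see Appendix~\ref{app}. Also, the geometric weights on the axes are required in~\cite{calder} to have mean $\mu+\mu_s$, while the formula displayed there adds two scale parameters, which in general gives a different mean. We use the required mean. The other reading is covered as well; see Section~\ref{sec:discussion}.
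\end{remark}

The proof has two ingredients. The first is that, for every slope $p$, the stationary last passage model solves the same recursion as $L_N$, with weights of constant mean, and is linear on the macroscopic scale. It can therefore serve as the corrector in Evans's perturbed test function method~\cite{evans}, which shows that the upper and lower limits of $L_N/N$ are a subsolution and a supersolution of (P). The second is a comparison principle that applies to these limits although they are only semicontinuous. When doubling variables, we shift the supersolution toward the side of $\Gamma_i$ on which $\mu$ is larger. Because $\Gamma_i$ is strictly increasing, either side can be reached by a step \emph{backward along a coordinate axis}. Such a step cannot increase a monotone function, so no continuity estimate is needed.

The tools themselves are known. The stationary model comes from Burke's theorem~\cite{burke}; we follow Bal\'azs, Cator and Sepp\"al\"ainen~\cite{bcs}, and refer to~\cite{sepp} for its use in computing \eqref{eq:shape}. Passing to the limit through semicontinuous sub- and supersolutions is the method of Barles and Perthame~\cite{bp} and Barles and Souganidis~\cite{bs}. Viscosity inequalities have been verified directly for other random growth models by Rezakhanlou~\cite{reza}, Calder~\cite{direct}, Lerouvillois~\cite{lerou}, and Bou-Rabee and Morfe~\cite{brm}. Of these,~\cite{direct} is closest in aim: it removes the variational problem from the continuum limit of nondominated sorting, taking uniqueness and the homogeneous limit as given. Shifted doubling of variables goes back to Soner~\cite{soner}; for comparison principles with discontinuous Hamiltonians see~\cite{tourin,de,soravia}. The shift in~\cite{calder} has direction $\pm(1,-1)$ and is applied to continuous functions. Our contribution is the choice of a backward shift, and the observation that together with the stationary corrector it yields the whole theorem.

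Section~\ref{sec:stat} rewrites the equation and constructs the correctors. Section~\ref{sec:comp} contains the comparison principle, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. We close with some comments in Section~\ref{sec:discussion}.

\section{The Hamiltonian and its correctors}
\label{sec:stat}

\subsection{An equivalent equation}

Define
\[H(p)=\frac{p_1p_2}{\kappa+p_1+p_2}\ \ \text{for }p\in\R^2_+,\qquad H(p)=0\ \ \text{for all other }p\in\R^2.\]
We will write the equation in (P) as $H(DU)=\mu$. For $\kappa=0$, this form appears in the formal computation of~\cite[Section 1.2]{calder}.

\begin{lemma}\label{lem:H}
The function $H$ has the following properties.
\begin{itemize}
\item[(a)] For $m\geq0$, the numbers $H(p)-m$ and $(p_1-m)_+(p_2-m)_+-m(m+\kappa)$ have the same sign.
\item[(b)] $H$ is monotone, and $|H(p)-H(q)|\leq2|p-q|$.
\item[(c)] For each $\eps>0$ there is $c>0$ such that $H(p+\eps\one)\geq H(p)+c$ for all $p\geqq0$.
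\end{itemize}
\end{lemma}
\begin{proof}
If $p>m\one$, the second number in (a) equals $(\kappa+p_1+p_2)(H(p)-m)$. Otherwise both numbers are negative when $m>0$, and both vanish when $m=0$. Next, $H$ is continuous, and on $\R^2_+$ we have $H_{p_1}=p_2(\kappa+p_2)/(\kappa+p_1+p_2)^2\in[0,1]$, and symmetrically for $H_{p_2}$. This gives (b). It also gives $H_{p_1}+H_{p_2}\geq s^2/(2(1+s)^2)$ with $s=p_1+p_2$. Hence (c) holds with $c=\int_0^\eps 2t^2(1+2t)^{-2}\,dt$.
\end{proof}

As in~\cite{calder}, viscosity sub- and supersolutions are defined through the lower and upper semicontinuous envelopes of the Hamiltonian. The second expression in Lemma~\ref{lem:H}(a) is continuous and decreasing in $m$. The two envelopes are thus obtained by taking $m=\mu(x)$ and $m=\mu_*(x)$, where $\mu_*$ is the lower semicontinuous envelope of $\mu$. By Lemma~\ref{lem:H}(a), the definitions then read as follows, with $x\in\R^2_+$ and $\psi$ of class $C^1$ near $x$.
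\begin{itemize}
\item An upper semicontinuous $u:[0,\infty)^2\to\R$ is a \emph{subsolution} if $H(D\psi(x))\leq\mu(x)$ whenever $u-\psi$ has a local maximum at $x$.
\item A lower semicontinuous $v:[0,\infty)^2\to\R$ is a \emph{supersolution} if $H(D\psi(x))\geq\mu_*(x)$ whenever $v-\psi$ has a local minimum at $x$.
\end{itemize}
A viscosity solution of (P) is a function that is both, and equals $\phi$ on $\partial\R^2_+$. Adding a quadratic to $\psi$ shows that it suffices to consider strict extrema. Note also that if $v$ is monotone and $v-\psi$ has a local minimum at $x$, then $D\psi(x)\geqq0$.

\subsection{Stationary solutions}

Write $\nabla_iG(z)=G(z)-G(z-e_i)$. Off the axes, $L_N(z)=X_N(z)+\max_iL_N(z-e_i)$, that is,
\begin{equation}\label{eq:rec}
\min_{i=1,2}\nabla_iL_N(z)=X_N(z)\qquad\text{for }z>0.
\end{equation}
When the mean is constant, this recursion has asymptotically linear solutions. The result is classical (see~\cite{bcs,sepp}), and we include its proof.

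\begin{proposition}\label{prop:corr}
Let $p\in\R^2_+$. On an enlarged probability space there is a random function $B^p:\{-1,0,1,\dots\}^2\to\R$ such that
\begin{equation}\label{eq:cell}
\min_{i=1,2}\nabla_iB^p(z)=X^{H(p)}(z)\qquad\text{for all }z\in\N_0^2,
\end{equation}
and, almost surely,
\begin{equation}\label{eq:linear}
B^p(z)=p\cdot z+o(|z|)\qquad\text{as }|z|\to\infty.
\end{equation}
\end{proposition}
\begin{proof}
In this proof, a variable of a given mean is understood to be exponential if $\kappa=0$ and geometric if $\kappa=1$.

1. Let $I,J,X$ be independent with means $p_1,p_2,H(p)$. The joint density, or mass function, of $(I,J)$ at $(s,t)$ is proportional to
\[a_1^sa_2^t=(a_1a_2)^{\min(s,t)}\,a_1^{(s-t)_+}a_2^{(t-s)_+},\]
where $a_i=\exp(-1/p_i)$ if $\kappa=0$ and $a_i=p_i/(1+p_i)$ if $\kappa=1$. So $\min(I,J)$ is independent of $I-J$, and its law has parameter $a_1a_2$, which corresponds to the mean $H(p)$. We may therefore replace $\min(I,J)$ by $X$ without changing the law of the pair:
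\begin{equation}\label{eq:burke}
T(I,J,X):=\big(X+(I-J)_+,\,X+(J-I)_+\big)\quad\text{has the same law as }(I,J).
\end{equation}

2. Now write $X(z)=X^{H(p)}(z)$, $I=\nabla_1B^p$ and $J=\nabla_2B^p$. Set $B^p(-1,-1)=0$. Take the boundary increments $I(i,-1)$ and $J(-1,j)$, $i,j\geq0$, with means $p_1$ and $p_2$ respectively, independent of each other and of $Y$. Then \eqref{eq:cell} defines $B^p$ recursively, and
\[(I(z),J(z))=T\big(I(z-e_2),J(z-e_1),X(z)\big)\qquad\text{for }z\in\N_0^2.\]
We claim that in each column $i\geq-1$ the variables $J(i,j)$, $j\geq0$, are independent with mean $p_2$. This holds for $i=-1$. Suppose it holds in column $i-1$. That column is determined by the data in columns $-1,\dots,i-1$, so the list
\[I(i,-1),\qquad (J(i-1,j))_{j\geq0},\qquad (X(i,j))_{j\geq0}\]
is independent. For $j=0,1,2,\dots$ in turn, replace the entries $I(i,j-1)$, $J(i-1,j)$, $X(i,j)$ by $I(i,j)$, $J(i,j)$. By \eqref{eq:burke} the list stays independent, and the new entries have means $p_1$ and $p_2$. The claim follows.

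3. Thus $B^p(i,j)=\sum_{k=0}^iI(k,-1)+\sum_{k=0}^jJ(i,k)$, and each sum has independent identically distributed terms with a finite exponential moment. With $n=i+j+2$, Chernoff's bound gives, for each $\eps>0$ and some $c=c(\eps,p)>0$,
\[\P\big(|B^p(i,j)-(i+1)p_1-(j+1)p_2|>\eps n\big)\leq4\exp(-cn).\]
This is summable over $(i,j)$, so \eqref{eq:linear} follows from the Borel-Cantelli lemma.
\end{proof}

\section{Comparison principle}
\label{sec:comp}

This section is deterministic, and (A1) is assumed throughout. We first record that a suitable backward step cannot make $\mu$ jump down.

\begin{lemma}\label{lem:shift}
For each $\hat x\in\R^2_+\setminus\overline\Omega$ there is $e\in\{e_1,e_2\}$ such that
\[\limsup_{x\to\hat x,\ t\downarrow0}\big(\mu(x)-\mu_*(x-te)\big)\leq0,\]
where $x=\hat x$ is allowed in the limit.
\end{lemma}
\begin{proof}
If $\hat x$ lies on none of the $\Gamma_i$, then $\mu$ is continuous near $\hat x$ and either choice works. Otherwise, a neighborhood of $\hat x$ meets exactly one curve, and $\hat x$ is not its starting point. Let $m^+$ and $m^-$ be the limits of $\mu$ at $\hat x$ from above and from below the curve. Suppose that $m^+\geq m^-$, so that $\mu(\hat x)=m^+$ and $\mu_*(\hat x)=m^-$, and take $e=e_1$.

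If $x$ is on or above the curve, then $x-te_1$ is strictly above it, because the curve is strictly increasing. Hence $\mu_*(x-te_1)=m^++o(1)$, while $\mu(x)\leq m^++o(1)$. If $x$ is strictly below the curve, then $\mu(x)=m^-+o(1)$, while $\mu_*(x-te_1)\geq m^--o(1)$. The case $m^->m^+$ is symmetric, with $e=e_2$.
\end{proof}

\begin{theorem}\label{thm:comp}
Let $u$ be a subsolution and $v$ a monotone supersolution. If $u\leq v$ on $\partial\R^2_+$, then $u\leq v$ on $[0,\infty)^2$.
\end{theorem}
\begin{proof}
1. We first use a barrier to show that $u(\xi)\leq v(\xi)$ for $\xi\in\overline\Omega$. Fix $K$ with $H(K\one)>\sup\mu$, and let $r>0$. Since $\Gamma$ is strictly decreasing, $[0,\xi]\setminus\Omega\subset\{\xi\}$. The sets $[0,\xi+\delta\one]\setminus\Omega$ are compact, so for some $\delta\in(0,r)$ this set lies in $\{x\geqq\xi-r\one\}$. On the rectangle $[0,\xi+\delta\one)$ define
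\[\psi(x)=\sum_{i=1}^2\left(Kr\exp\Big(1+\frac{x_i-\xi_i}{r}\Big)+\frac{r\delta}{\xi_i+\delta-x_i}\right).\]
We have $D\psi>0$ everywhere and $D\psi\geqq K\one$ outside $\Omega$. Since $\mu=0$ on $\Omega$, it follows that $H(D\psi)>\mu$ on the whole rectangle. As $\psi$ blows up at the top and right sides, $u-\psi$ attains its maximum. As $u$ is a subsolution, it does so on $\partial\R^2_+$. Using $\psi>0$ and $\psi(\xi)\leq(6K+2)r$, we get
\[u(\xi)\leq(6K+2)r+\max\big\{u(x):x\in\partial\R^2_+\cap[0,\xi+r\one]\big\}.\]
Let $r\to0$. By upper semicontinuity there is $x\in\partial\R^2_+\cap[0,\xi]$ with $u(\xi)\leq u(x)$, and $u(x)\leq v(x)\leq v(\xi)$.

2. Suppose now that $u>v$ at some point of a square $[0,R)^2$. On that square let
\[w(x)=v(x)+\frac{\eps}{R-x_1}+\frac{\eps}{R-x_2}.\]
For small $\eps>0$, the function $u-w$ attains a maximum $M>0$ at some point $\hat x$. By step 1 and the boundary condition, $\hat x\in(0,R)^2\setminus\overline\Omega$. The function $w$ is monotone, and $D(w-v)\geqq\eps R^{-2}\one$. Since $v$ is a monotone supersolution, Lemma~\ref{lem:H}(b),(c) gives $c>0$ such that
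\begin{equation}\label{eq:strict}
H(Dw)\geq\mu_*+c\quad\text{on }(0,R)^2\text{ in the viscosity sense.}
\end{equation}

3. Let $e$ be the direction given by Lemma~\ref{lem:shift} at $\hat x$, and let $S\subset(0,R)^2$ be a closed ball centered at $\hat x$. For small $t>0$ and for $\alpha>0$, let $(x_\alpha,y_\alpha)$ maximize
\[\Phi(x,y)=u(x)-w(y-te)-|x-\hat x|^2-\alpha|x-y|^2\]
over $S\times S$. Because $w$ is monotone,
\begin{equation}\label{eq:key}
\Phi(x_\alpha,y_\alpha)\geq u(\hat x)-w(\hat x-te)\geq M.
\end{equation}
Keep $t$ fixed and let $\alpha\to\infty$. By \eqref{eq:key}, $\alpha|x_\alpha-y_\alpha|^2$ is bounded. So along a subsequence $x_\alpha$ and $y_\alpha$ have a common limit $x^t\in S$, and by semicontinuity
\[u(x^t)-w(x^t-te)-|x^t-\hat x|^2\geq M.\]
Likewise, every limit point $x'$ of $x^t$ as $t\downarrow0$ satisfies $(u-w)(x')-|x'-\hat x|^2\geq M$. Since $u-w\leq M$, we conclude that $x^t\to\hat x$.

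Consequently, for small $t$ and large $\alpha$ in the subsequence, $x_\alpha$ and $y_\alpha$ are interior to $S$. With $q=2\alpha(x_\alpha-y_\alpha)$, the subsolution property and \eqref{eq:strict} give
\[H\big(q+2(x_\alpha-\hat x)\big)\leq\mu(x_\alpha)\qquad\text{and}\qquad H(q)\geq\mu_*(y_\alpha-te)+c.\]
Subtract, use Lemma~\ref{lem:H}(b), and let $\alpha\to\infty$. Since $\mu$ and $-\mu_*$ are upper semicontinuous,
\[0<c\leq\mu(x^t)-\mu_*(x^t-te)+4|x^t-\hat x|.\]
As $t\downarrow0$, this contradicts Lemma~\ref{lem:shift}.
\end{proof}

\section{Proof of main result}
\label{sec:proof}

Construct $B^p$ for every rational $p\in\R^2_+$. Enlarging the probability space is harmless, as $L_N$ depends only on $Y$. Almost surely, \eqref{eq:linear} holds for all these $p$, and the strong law of large numbers holds for the sequences $(X^m(i,0))_i$ and $(X^m(0,j))_j$ for all rational $m\geq0$. We fix such a realization for the rest of the section. By \eqref{eq:linear}, $B^p(z)-p\cdot z=o(N)$ uniformly for $z/N$ in any bounded set.

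\begin{lemma}\label{lem:path}
Let $p\in\R^2_+$ be rational, and suppose that $\lambda\leq H(p)$ on a rectangle $[x,y]\subset[0,\infty)^2$. Then, uniformly over up/right paths $\pi\subset[Nx,Ny]$,
\[\sum_{z\in\pi}X_N(z)\leq Np\cdot(y-x)+o(N).\]
\end{lemma}
\begin{proof}
By \eqref{eq:cell}, $X_N(z)\leq X^{H(p)}(z)\leq\nabla_iB^p(z)$ for $z\in\pi$ and $i=1,2$. If $\pi$ runs from $z'$ to $z''$, telescoping bounds its weight by $B^p(z'')-B^p(z'-e_1)=p\cdot(z''-z')+o(N)$.
\end{proof}

For $x\in[0,\infty)^2$ define
\[u(x)=\limsup_{N\to\infty,\ z/N\to x}\frac{L_N(z)}{N},\qquad v(x)=\liminf_{N\to\infty,\ z/N\to x}\frac{L_N(z)}{N}.\]
By construction, $u$ is upper semicontinuous, $v$ is lower semicontinuous, and $0\leq v\leq u$. Both are finite, by Lemma~\ref{lem:path} with $H(p)\geq\sup\lambda$. Both are monotone, because each $L_N$ is.

\begin{lemma}\label{lem:interior}
The function $u$ is a subsolution, and $v$ is a supersolution.
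\end{lemma}
\begin{proof}
Let $u-\psi$ have a strict local maximum at $x\in\R^2_+$, and suppose that $H(D\psi(x))>\mu(x)$. Then $D\psi(x)>0$, and there is a rational $p$ with $0<p<D\psi(x)$ and $H(p)>\mu(x)$. Choose a closed ball $S\subset\R^2_+$ centered at $x$ on which $D\psi>p$ and $\mu<H(p)$, and on which $x$ is the only maximum point of $u-\psi$. Define the perturbed test function
\[\Psi_N(z)=N\psi(z/N)+B^p(z)-p\cdot z,\]
and let $z_N$ maximize $L_N-\Psi_N$ over the lattice points of $NS$. Along a subsequence that realizes the upper limit $u(x)$, every limit point $x'$ of $z_N/N$ satisfies $(u-\psi)(x')\geq(u-\psi)(x)$, so $z_N/N\to x$. For large $N$ in this subsequence, the points $z_N-e_i$ therefore lie in $NS$. Maximality and $D\psi>p$ give
\[\nabla_iL_N(z_N)\geq\nabla_i\Psi_N(z_N)>\nabla_iB^p(z_N),\qquad i=1,2.\]
Taking the minimum over $i$, we obtain from \eqref{eq:rec} and \eqref{eq:cell} that
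\[X^{\mu(z_N/N)}(z_N)>X^{H(p)}(z_N).\]
This is impossible, since $\mu<H(p)$ on $S$ and $X^m$ is non-decreasing in $m$.

Now let $v-\psi$ have a strict local minimum at $x\in\R^2_+$, and suppose that $H(D\psi(x))<\mu_*(x)$. Since $D\psi(x)\geqq0$, there is a rational $p\in\R^2_+$ such that $D\psi<p$ and $H(p)<\mu$ near $x$. At a minimum point $z_N$ of $L_N-\Psi_N$, the same argument with the inequalities reversed gives $X^{\mu(z_N/N)}(z_N)<X^{H(p)}(z_N)$, which is again impossible.
\end{proof}

\begin{lemma}\label{lem:boundary}
We have $u\leq\phi\leq v$ on $\partial\R^2_+$.
\end{lemma}
\begin{proof}
By symmetry, consider a point $(a,0)$ with $a\geq0$. Each curve meets the axis at most once, so $g(t)=\lambda(t,0)$ has finitely many discontinuities in bounded intervals. Hence $\phi(a,0)=\int_0^ag(t)\,dt$ is a Riemann integral.

For the lower bound we may assume $a>0$. Take $0=t_0<\dots<t_n<a$ and rationals $m_k$ with $0\leq m_k\leq g$ on $[t_{k-1},t_k]$. If $z/N$ is close to $(a,0)$, following the axis gives
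\[L_N(z)\geq\sum_{k=1}^n\ \sum_{Nt_{k-1}<i\leq Nt_k}X^{m_k}(i,0)=N\sum_{k=1}^nm_k(t_k-t_{k-1})+o(N).\]
Taking the supremum of these lower sums, we get $v(a,0)\geq\phi(a,0)$.

For the upper bound, take $0=t_0<\dots<t_n$ with $t_n>a$, and rationals $M_k>\sup_{[t_{k-1},t_k]}g$. Since $H(M_k,s)\to M_k$ as $s\to\infty$, we can fix an integer $s$ such that $g<H(M_k,s)$ on $[t_{k-1},t_k]$ for every $k$. By upper semicontinuity, $\lambda<H(M_k,s)$ on $R_k=[t_{k-1},t_k]\times[0,\delta]$ for all small $\delta>0$. If $z/N$ is close to $(a,0)$, every path from $0$ to $z$ splits into at most $n$ pieces, one in each $NR_k$. Lemma~\ref{lem:path} with $p=(M_k,s)$ yields
\[u(a,0)\leq\sum_{k=1}^nM_k(t_k-t_{k-1})+ns\delta.\]
Letting $\delta\to0$ and then taking the infimum of the upper sums, we get $u(a,0)\leq\phi(a,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:interior} and~\ref{lem:boundary} and Theorem~\ref{thm:comp} give $u\leq v$. Hence $U:=u=v$ is a continuous monotone viscosity solution of (P). By Theorem~\ref{thm:comp} there is no other, and in particular $U$ does not depend on the realization. Finally, $u=v$ implies that $N^{-1}L_N(\lfloor Nx^N\rfloor)\to U(x)$ whenever $x^N\to x$ in $[0,\infty)^2$. As $U$ is continuous, this is locally uniform convergence.
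\end{proof}

\section{Discussion}
\label{sec:discussion}

We end with three comments on the scope of the argument.
\begin{itemize}
\item \textbf{The source.} Apart from (A1), we used only that $\lambda$ is nonnegative, bounded and upper semicontinuous, equals $\mu$ on $\R^2_+$, and is locally Riemann integrable along the axes. These properties persist if the geometric weights on the axes are built by adding scale parameters, as mentioned in Remark~\ref{rem:conventions}. The theorem therefore holds for those weights too, with $\phi$ computed from their actual means.
\item \textbf{The homogeneous model.} The region $\Omega$ may be omitted, in which case step 1 in the proof of Theorem~\ref{thm:comp} is not needed. For constant $\mu$ and $\mu_s=0$, the right side of \eqref{eq:shape} is a classical solution of (P), so \eqref{eq:shape} is recovered as a special case.
\item \textbf{Other results of~\cite{calder}.} The variational formula for $U$, its explicit modulus of continuity, and the numerical results of that paper are separate from its main theorem, and we have not reproved them.
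\end{itemize}

\appendix
\section{The values of $\mu$ on the curves}
\label{app}

The following example, which is not used in the proof, shows that uniqueness can fail if the last sentence of (A1) is dropped. Take $\kappa=0$, let $\Gamma$ be the segment $x_1+x_2=1$, and let $\Gamma_0=\{(t,t):t\geq\frac12\}$. Let $\mu=0$ on $\Omega$, $\mu=2$ on $\Gamma_0$, and $\mu=1$ elsewhere. On the axes, let $\mu_s=0$ in $\Omega$ and $\mu_s=1$ outside $\Omega$. Then $\mu$ is upper semicontinuous and constant on each $\Omega_i$, and its one-sided limits on $\Gamma_0$ agree. Consider the monotone functions
\[V(x)=2(x_1+x_2-1)_+,\qquad W(x)=\max\Big\{V(x),\ \min\big(3x_1+\tfrac32x_2,\ \tfrac32x_1+3x_2\big)-3\Big\}.\]

The function $V$ equals $\phi$ on the axes and solves $H(DV)=\mu_*$ classically off $\Gamma$. On $\Gamma$ no test function touches it from above, and $\mu_*=0$ there. So $V$ solves (P).

The function $W$ agrees with $V$ on the axes and near $\overline\Omega$. Outside $\overline\Omega$ it is piecewise affine with gradients $(2,2)$, $(3,\frac32)$ and $(\frac32,3)$, at each of which $H=1$. The gradient $q$ of any test function touching $W$ there lies in the convex hull of these three points. Since $H$ is concave on $\R^2_+$, we have $1\leq H(q)\leq\frac14(q_1+q_2)\leq\frac98$. This gives the supersolution inequality, and the subsolution inequality on $\Gamma_0$. Off $\Gamma_0$, $W$ is locally a maximum of affine functions, so it can be touched from above only where it is differentiable, and there $H(DW)=1$. Thus $W$ also solves (P), yet $W(3,3)=\frac{21}{2}>10=V(3,3)$.

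\end{document}
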